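\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[A Short Proof of the Valuation Criterion]{A Short Proof of the
Valuation Criterion for Normal Bases in Elementary Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N/K$ be a fully ramified, elementary abelian $p$-extension of
$p$-adic fields whose upper ramification numbers are prime to $p$.
Byott and Elder proved that exactly one class of valuations modulo
$[N:K]$, that of the largest lower ramification number, forces an
element to generate a normal basis. We give a short proof that stays
inside $N$. It uses no Kummer theory, adjoins no roots of unity, and
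has no division into cases.
\end{abstract}

\maketitle

\section{Introduction}

By the Normal Basis Theorem, a finite Galois extension $N/K$ with group
$G$ has the form $N=K[G]\alpha$ for some $\alpha\in N$. For certain
extensions of $p$-adic fields, the valuation $v_N(\alpha)$ alone can
guarantee that $\alpha$ is such a generator. Our aim is a simple proof
of the following result of Byott and Elder \cite[Thm.~1]{BE}.

\begin{thm}
Let $K$ be a finite extension of $\bQ_p$. Suppose that $N/K$ is a fully
ramified, elementary abelian $p$-extension whose upper ramification
numbers are prime to $p$, and write $b$ for its largest lower
ramification number.
\begin{enumerate}
\item[(i)] Every $\alpha\in N$ with $v_N(\alpha)\equiv b\bmod [N:K]$
generates a normal basis of $N/K$.
\item[(ii)] Every integer $v\not\equiv b\bmod [N:K]$ is the valuation
of an element of $N$ that does not generate a normal basis.
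\end{enumerate}
\end{thm}

The proof in \cite{BE} follows the valuation of a trace through the
ramification filtration, using induction and the Hasse--Arf Theorem. It
obtains (i) by Kummer theory when $K$ contains a primitive $p$th root
of unity $\zeta$, and by descent from $K(\zeta)$ otherwise. A separate
construction gives (ii). In characteristic $p$, the criterion was
proved for abelian $p$-extensions by Thomas \cite{T} and for Galois
$p$-extensions by Elder \cite{E}. There a nonzero trace suffices to
make $\alpha$ a generator, which is false in characteristic $0$.

The closest work to ours is that of de Smit, Florence and Thomas
\cite{dSFT}, who treat more general extensions. By trace duality, they
reduce the criterion to the assertion that every nonzero
$K[G]$-submodule of $N$ contains a unit. For the extensions of
Theorem~1, their proof of this assertion again has two cases. If
$\zeta\in K$, it uses Kummer theory (their Theorem~1.3). If
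$\zeta\notin K$, it uses the Galois action on the eigenspaces of
$N(\zeta)$ (Lemma~4.4) and then a tame descent (Lemma~3.5), which rests
on a count of the valuations occurring in a subspace (Lemma~3.1). To
recover Theorem~1, one must also translate their condition on Kummer
generators into one on ramification numbers.

We replace all of these steps with one observation: starting from any
nonzero element of a simple submodule, repeated application of
$\sigma-1$, for a suitable $\sigma\in G$, reaches a $K$-multiple of a
unit. The simplification lies in this observation, and the tools are
known. The passage to the orthogonal complement, and from a simple
submodule to a cyclic subfield, come from \cite[Prop.~1.2,
Lem.~4.2]{dSFT}. The effect of $\sigma-1$ on valuations in degree $p$
is classical, and is applied in \cite{BE} to the traces of $\alpha$.
Lemma~2 and its proof are essentially in \cite{E}; see also
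\cite[Prop.~1.1]{dSFT}. No result of these papers is assumed below.

\section{Preliminary Results}

Let $N/K$ be a fully ramified, elementary abelian extension of degree
$q=p^n>1$, with group $G$ and trace $\Tr$. For a field $L$ between $K$
and $N$, let $\mathcal O_L$ be its valuation ring, $\pi_L$ a prime
element, and $v_L$ the valuation with $v_L(\pi_L)=1$. Since $L/K$ is
fully ramified, $\mathcal O_L=\mathcal O_K[\pi_L]$. For $i\geq 0$, put
$G_i=\{\sigma\in G: v_N(\sigma\pi_N-\pi_N)\geq i+1\}$. The lower
ramification numbers are the $j$ with $G_j\neq G_{j+1}$, and the upper
ones are the corresponding values
$\varphi(j)=(|G_1|+\cdots+|G_j|)/q$. Let $b$ and $u=\varphi(b)$ be the
largest of each kind.

The one result that we quote from ramification theory is Herbrand's
Theorem: the upper numbering passes to quotients, $(G/H)^w=G^wH/H$
\cite[IV, \S3, Prop.~14]{S}. If $H$ has index $p$, then $N^H/K$ has a
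single ramification number $t$, the same in both numberings, and so $t$
is an upper ramification number of $N/K$. Choosing $H\not\supseteq G_b$
gives $t=u$. In particular, $u$ is an integer.

\begin{exmp}[{\cite[Ex.~1]{BE}}]
The hypothesis on the upper numbers cannot be dropped. If $\zeta\in K$
and $N=K(x)$ with $x^p=\pi_K$, then every line $Kx^i$ is $G$-stable.
The powers of $x$ thus take all valuations, and none generates a normal
basis.
\end{exmp}

We use two lemmas, of which only the second needs this hypothesis.

\begin{lem}
The valuations of the nonzero elements of $\ker\Tr$ are precisely the
integers $v\not\equiv b\bmod q$.
\end{lem}

\begin{proof}
Write $\pi=\pi_N$, let $f(X)=\prod_{\sigma\in G}(X-\sigma\pi)$, and let
$d=v_N(f'(\pi))$. The elements $e_i=\pi^i/f'(\pi)$, $0\leq i\leq q-1$,
form a $K$-basis of $N$. Comparing coefficients of $X^{q-1}$ in the
Lagrange interpolation formula
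$$X^i=\sum_{\sigma\in G}\sigma(e_i)\,\frac{f(X)}{X-\sigma\pi}$$
gives Euler's relations: $\Tr e_i=0$ for $i<q-1$, and $\Tr e_{q-1}=1$.
So $e_0,\ldots,e_{q-2}$ is a basis of $\ker\Tr$. The valuations
$v_N(e_i)=i-d$ are distinct modulo $q$, and $v_N(K^\times)=q\bZ$. Hence
the valuations occurring in $\ker\Tr$ are precisely the integers
$v\not\equiv -d-1\bmod q$. Finally, $-d-1\equiv b\bmod q$, because
\[
d=\sum_{\sigma\neq 1}v_N(\sigma\pi-\pi)
 =\sum_{i=0}^{b}(|G_i|-1)=q+qu-(b+1).\qedhere
\]
\end{proof}

\begin{lem}
If the upper ramification numbers of $N/K$ are prime to $p$, then every
nonzero $K[G]$-submodule $W$ of $N$ contains an element $y\neq 0$ with
$q\mid v_N(y)$.
\end{lem}

\begin{proof}
We may assume that $W$ is simple. As $K[G]$ is commutative,
$W\cong K[G]/\mathfrak m$ for a maximal ideal $\mathfrak m$. The image
of $G$ in the field $K[G]/\mathfrak m$ consists of roots of $X^p-1$, so
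it has at most $p$ elements. Hence $W\subseteq L=N^H$ for some subgroup
$H$ of index $p$. Let $\sigma$ generate $\Gal(L/K)$, and write
$\sigma\pi_L/\pi_L=1+\beta$. Then $t=v_L(\beta)$ is the ramification
number of $L/K$, so $p\nmid t$ by Herbrand's Theorem. In particular,
$t\geq 1$.

Let $x=\varepsilon\pi_L^k$, with $\varepsilon$ a unit of $\mathcal O_L$
and $k\in\bZ$. Since $\varepsilon\in\mathcal O_K[\pi_L]$, we have
$\sigma\varepsilon\equiv\varepsilon\bmod\pi_L^{t+1}$, and so
$\sigma x/x\equiv(1+\beta)^k\equiv 1+k\beta\bmod \pi_L^{t+1}$. Thus for
$x\in L^\times$,
\begin{equation}\label{shift}
p\nmid v_L(x)\implies v_L((\sigma-1)x)=v_L(x)+t.
\end{equation}
Now take any nonzero $x\in W$. As $p\nmid t$, there is a least
$j\geq 0$ with $p\mid v_L(x)+jt$. By $j$ applications of \eqref{shift},
the element $y=(\sigma-1)^jx\in W$ has $v_L(y)=v_L(x)+jt$. Therefore
$q$ divides $v_N(y)=(q/p)\,v_L(y)$.
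\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem 1]
(i) Let $v_N(\alpha)\equiv b\bmod q$, and suppose that
$K[G]\alpha\neq N$. The subspace
$$W=\{y\in N:\Tr(yz)=0\text{ for all }z\in K[G]\alpha\}$$
is then defined by fewer than $q$ linear equations, so it is nonzero.
It is $G$-stable, because $\Tr(\sigma(y)z)=\Tr(y\,\sigma^{-1}(z))$. By
Lemma~3, it contains some $y\neq 0$ with $q\mid v_N(y)$. But then
$\Tr(y\alpha)=0$ and $v_N(y\alpha)\equiv b\bmod q$, contrary to
Lemma~2.

(ii) By Lemma~2, some element of valuation $v$ has trace $0$. Its
conjugates sum to zero, so they do not form a basis.
\end{proof}

\begin{rem}
The characteristic of $K$ was never used. The proof applies unchanged
to any complete discretely valued field $K$ with perfect residue field
of characteristic $p$. It therefore also gives the analogue of
Theorem~1 for local fields of characteristic $p$, which was conjectured
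in \cite{BE} and first proved in \cite{T}.
\end{rem}

\begin{thebibliography}{dSFT12}

\bibitem[BE07]{BE}
N.~P. Byott and G.~G. Elder, \emph{A valuation criterion for normal
bases in elementary abelian extensions}, Bull. Lond. Math. Soc.
\textbf{39} (2007), no.~5, 705--708. Cited with the numbering of
arXiv:math/0605011.

\bibitem[dSFT12]{dSFT}
B.~de Smit, M.~Florence, and L.~Thomas, \emph{The valuation criterion
for normal basis generators}, Bull. Lond. Math. Soc. \textbf{44}
(2012), 729--737. Cited with the numbering of arXiv:1004.2480.

\bibitem[Eld10]{E}
G.~G. Elder, \emph{A valuation criterion for normal basis generators in
local fields of characteristic $p$}, Arch. Math. (Basel) \textbf{94}
(2010), 43--47.

\bibitem[Ser79]{S}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics,
vol.~67, Springer-Verlag, New York, 1979.

\bibitem[Tho08]{T}
L.~Thomas, \emph{A valuation criterion for normal basis generators in
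equal positive characteristic}, J. Algebra \textbf{320} (2008),
3811--3820.

\end{thebibliography}
\end{document}
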